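\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\BB}{{\bf B}}
\newcommand{\CC}{{\bf C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Prop}{\operatorname{Prop}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Second Gap Theorem for Proper Holomorphic
Mappings from $\BB^n$ into $\BB^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\BB^n$ be the unit ball of $\CC^n$, $n\ge 2$, with coordinates
$z=(z',w)\in\CC^{n-1}\times\CC$. We denote by $\Prop_2(\BB^n,\BB^N)$ the set
of proper holomorphic maps $\BB^n\to\BB^N$ of class $C^2$ on the closed ball,
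and by $\Rat(\BB^n,\BB^N)$ the set of rational proper maps. The first set
contains the second, since a rational proper map is holomorphic near the
closed ball [CS90]. A map $F$ is \emph{equivalent} to $\tau\circ F\circ\sigma$
for any automorphisms $\sigma,\tau$ of the two balls. It is \emph{linear} if
it is equivalent to $(z,0)$.

Work of Alexander [A77], Webster [W79], Faran [Fa86] and Huang [Hu99] shows
that only linear maps occur for $N\le 2n-2$. Huang and Ji [HJ01] treated
$N=2n-1$, and Hamada [Ha05] treated $N=2n$, where one meets the family of
D'Angelo [DA88]:
\[
F_\theta(z)=\bigl(z',\ (\cos\theta)\,w,\ (\sin\theta)\,wz',\
(\sin\theta)\,w^2,\ 0'\bigr),\qquad 0\le\theta\le\pi/2 .
\]
(When $N<2n$, components that vanish identically are dropped, which is
possible only for $\theta=0$ or $\pi/2$.) Huang, Ji and Xu [HJX06] found that
no further map appears up to $N=3n-4$. They deduced this from a description of
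all maps of geometric rank one, an invariant recalled in \S3. The purpose of
this note is to give a short and elementary proof of both results. It requires
two derivatives at the boundary, where [HJX06] requires three.

\begin{theorem}\label{gap}
If $4\le n\le N\le 3n-4$, then every $F\in\Prop_2(\BB^n,\BB^N)$, and in
particular every $F\in\Rat(\BB^n,\BB^N)$, is equivalent to some $F_\theta$.
\end{theorem}

\begin{theorem}\label{one}
Let $n\ge3$. A map $F\in\Prop_2(\BB^n,\BB^N)$ has geometric rank one if and
only if it is equivalent to a map $(z',wh)$, where
$h\in\Rat(\BB^n,\BB^{N-n+1})$ is affine on each hyperplane
$w=\mathrm{const}$. In that case $\deg F\le (N-1)/(n-1)$.
\end{theorem}

\begin{corollary}\label{local}
Let $n\ge4$, and let $F$ be a non-constant CR map of class $C^2$ from a
connected open subset $M$ of $\p\BB^n$ into $\p\BB^N$. Suppose that
$N\le 3n-4$, or that $F$ has geometric rank one. Then $F$ extends to an element
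of $\Rat(\BB^n,\BB^N)$, to which Theorem \ref{gap} or Theorem \ref{one},
respectively, applies.
\end{corollary}

The original proof rests on Huang's partial linearity theorem [Hu03], on the
rationality theorem of [HJX05], and on a refined normal form on the Heisenberg
group. Gao and Ng [GN24] later found a short route to the existence of gaps,
but on smaller intervals and without a classification. We use none of these
results. We work instead with the form $X_F$ that measures the defect in the
Schwarz lemma, in three steps.
\begin{enumerate}
\item Poisson's formula on small discs gives the tangential boundary values of
$X_F$. They have rank at most one when $N\le3n-4$.
\item Stokes' theorem carries this rank bound to the interior.
\item Polarizing the equation $X_F(V,\cdot)=0$ gives $F=(z',wh)$, and the same
argument applies again to $h$.
\end{enumerate}

Several ingredients are known. Yuan and Zhang [YZ12] studied $X_F$ and computed
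its boundary values for rational maps; they attribute the use of its potential
to Mok and Ng. See also [LS19]. Identity \eqref{gauss} is Huang's [Hu99], and
Lemma \ref{count} is a case of a count in [Hu03]. Formula \eqref{douglas} is the
local Douglas formula (cf.\ [RS91]). The idea of making $X_F$ degenerate by an
integral identity, and then studying its null spaces, goes back to Cao and Mok
[CM90] for compact ball quotients. The passage from $F$ to $h$ undoes a partial
tensor product in the sense of D'Angelo. What appears to be new is the boundary
Stokes argument of Proposition \ref{stokes}, its combination with Lemma
\ref{split}, and the resulting $C^2$ statements.

\section{Notation and preliminaries}

We put $\la z,\zeta\ra=\sum z_j\bar\zeta_j$. For $u\in\CC^n$ we write
$F_u$ and $F_{uu}$ for the first and second derivatives of $F$ along the
constant vector $u$. For any holomorphic map $F:\BB^n\to\BB^N$, proper or not,
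set
\[
Q_F(z,\bar\zeta)=\frac{1-\la F(z),F(\zeta)\ra}{1-\la z,\zeta\ra},\qquad
Q_F(z)=Q_F(z,\bar z),\qquad X_F=i\p\bar\p\log Q_F(z).
\]
We also regard $X_F$ as the Hermitian form
$X_F(u,\bar v)=\p_u\bar\p_v\log Q_F$. Three standard facts will be used.

\medskip\noindent
{\bf (A)} $X_F$ is the invariant metric $-i\p\bar\p\log(1-|z|^2)$ of $\BB^n$
minus the pull-back of the invariant metric of $\BB^N$. Hence
$X_{\tau\circ F\circ\sigma}=\sigma^*X_F$.

\medskip\noindent
{\bf (B)} If $F(0)=0$, then $|F(z)|\le|z|$ by the Schwarz lemma, and
$X_F(u,\bar u)=|u|^2-|F_u|^2\ge 0$ at the origin. In the case of equality
$F(tu)=tF_u(0)$. Automorphisms preserve complex lines, so (A) gives the
following at every point and for every $F$:
\[
X_F\ge0,\qquad\text{and}\qquad X_F(u,\bar u)=0\ \Longrightarrow\
F_u\wedge F_{uu}=0 .
\]

\noindent
{\bf (C)} (Cf.\ [Ca53], [DA88].) If $F(0)=0$, then
$Q_F(z,0)=Q_F(0,\bar\zeta)=1$, so $X_F$ determines $Q_F$. Thus if
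$F(0)=0$, $H(0)=0$ and $X_F=X_H$, then
$\la F(z),F(\zeta)\ra=\la H(z),H(\zeta)\ra$. It follows that $F=UH$ for a
linear isometry $U$ defined on the span of the image of $H$. In particular,
$X_F\equiv0$ if and only if $N\ge n$ and $F=\tau\circ(z,0)$ for an automorphism
$\tau$.

\section{The geometric rank and the rank of $X_F$}

In this section $F\in\Prop_2(\BB^n,\BB^N)$. For $p\in\p\BB^n$, the complex
tangent space of the sphere at $p$ is $p^\perp$.

\begin{lemma}\label{bdry}
As $r\to1$, the restriction to $p^\perp$ of $X_F$ at $rp$ converges, uniformly
in $p\in\p\BB^n$, to the Hermitian form $Y_p\ge0$ given by
\begin{equation}\label{Y}
Y_p(u,\bar u)=\frac{|F_u\wedge F_{uu}|^2}{4|F_u|^4}(p),\qquad
u\in p^\perp,\ |u|=1 .
\end{equation}
Moreover, there is a homogeneous quadratic holomorphic map $G$ from $p^\perp$
into a subspace of $\CC^N$ of dimension $N-n$ such that
\begin{equation}\label{gauss}
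|u|^2\,Y_p(u,\bar u)=|G(u)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a unit vector $u\in p^\perp$. Put $\epsilon=\sqrt{1-r^2}$ and
$f(t)=F(rp+tu)$ for $|t|\le\epsilon$. Let $dm$ be normalized arc length on the
circle $|\xi|=\epsilon$. Since $|f|=1$ on this circle, Poisson's formula gives
\[
1-|f(t)|^2=\int|f(\xi)-f(t)|^2\,\frac{\epsilon^2-|t|^2}{|\xi-t|^2}\,dm(\xi).
\]
As $1-|rp+tu|^2=\epsilon^2-|t|^2$, this says that
\begin{equation}\label{douglas}
Q_F(rp+tu)=\int|D(\xi,t)|^2\,dm(\xi),\qquad
D(\xi,t)=\int_0^1f'\bigl(t+\lambda(\xi-t)\bigr)\,d\lambda .
\end{equation}
The map $D$ is holomorphic in $t$. Since $F$ is $C^2$ on the closed ball,
$D(\xi,0)\to F_u(p)$ and $D_t(\xi,0)\to\frac12F_{uu}(p)$ as $r\to1$, uniformly
in $\xi,p,u$.

Differentiate \eqref{douglas} at $t=0$. We see that the values of $Q_F$,
$\p Q_F|_{p^\perp}$ and $\p\bar\p Q_F|_{p^\perp}$ at $rp$ converge uniformly to
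a number $\alpha$, a linear form $\beta$ and a Hermitian form $\gamma$, and that
at $p$
\begin{equation}\label{three}
|F_u|^2=\alpha|u|^2,\qquad \tfrac12\la F_{uu},F_u\ra=\beta(u)|u|^2,\qquad
\tfrac14|F_{uu}|^2=\gamma(u,\bar u)|u|^2 .
\end{equation}
By homogeneity these identities hold for all $u\in p^\perp$. The number
$\alpha$ is continuous in $p$, and it is positive by Hopf's lemma applied to
$|F|^2$. So the uniform limit $Y_p=\gamma/\alpha-|\beta|^2/\alpha^2$ exists,
and \eqref{Y} holds.

Now put
\[
G(u)=\alpha^{-1/2}\Bigl(\tfrac12F_{uu}(p)-\frac{\beta(u)}{\alpha}F_u(p)\Bigr).
\]
Then \eqref{three} gives \eqref{gauss} and $\la G(u),F_u(p)\ra=0$. Polarizing
the last identity shows that $G(u)$ is orthogonal to the $(n-1)$-dimensional
space $dF_p(p^\perp)$.

It remains to see that $G(u)$ and $dF_p(p^\perp)$ are both orthogonal to
$F(p)$. The vector field
$L=\sum_j(\la p,z\ra u_j-\la u,z\ra p_j)\,\p/\p z_j$ is tangent to the sphere,
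has antiholomorphic coefficients, and equals $u$ at $p$. Applying $L$ and $L^2$
to $|F|^2=1$ gives $\la F_u,F\ra=\la F_{uu},F\ra=0$ at $p$.
\end{proof}

The \emph{geometric rank} of $F$ is $\kappa_0=\max_p\rank Y_p$. This agrees with
Huang's definition [Hu03]. Indeed, up to scaling, $G$ is the CR second
fundamental form, which is the term $\phi^{(2)}$ of his normal form, and he
takes the rank of the Hermitian form $|\phi^{(2)}(u)|^2/|u|^2$. In particular,
equivalent maps have the same geometric rank.

\begin{lemma}\label{count}
If $N\le3n-4$, then $\kappa_0\le1$.
\end{lemma}

\begin{proof}
In suitable unitary coordinates on $p^\perp$ we have
$Y_p=\sum_{j<n}\lambda_j|u_j|^2$ with $\lambda_j\ge0$. Then \eqref{gauss} reads
\[
|G(u)|^2=\sum_j\lambda_j|u_j^2|^2+\sum_{j<l}(\lambda_j+\lambda_l)|u_ju_l|^2 .
\]
So the coefficient vectors of $G$ are mutually orthogonal. If
$\lambda_1,\lambda_2>0$, at least $(n-1)+(n-2)$ of them are non-zero, and
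$N-n\ge2n-3$.
\end{proof}

\begin{proposition}\label{stokes}
If $\kappa_0\le n-2$, then $\rank X_F\le\kappa_0$ at every point of $\BB^n$.
\end{proposition}

\begin{proof}
Let $m=\kappa_0+1\le n-1$ and $\eta=\frac i2\sum(z_jd\bar z_j-\bar z_jdz_j)$,
so that $d\eta$ is the Euclidean K\"ahler form. Since $X_F$ is closed, Stokes'
theorem gives, for $r<1$,
\[
\int_{|z|<r}X_F^m\wedge(d\eta)^{n-m}
=\int_{|z|=r}\eta\wedge X_F^m\wedge(d\eta)^{n-m-1}.
\]
Write $e_m$ for the $m$-th elementary symmetric function of the eigenvalues of
a Hermitian form. On the sphere $|z|=r$, the kernel of $\eta$ is the complex
tangent space $z^\perp$. So the identity reads
\[
\int_{|z|<r}e_m(X_F)\,dV=c\,r\int_{|z|=r}e_m(X_F|_{z^\perp})\,dS
\]
with a constant $c=c(n,m)$. As $r\to1$, the right side tends to zero by Lemma
\ref{bdry}, because $e_m(Y_p)=0$ for all $p$. On the left, $e_m(X_F)\ge0$ by
(B). Hence $e_m(X_F)\equiv0$, and since $X_F\ge0$, this means that
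$\rank X_F<m$.
\end{proof}

In view of (C), maps with $\kappa_0=0$ are therefore linear.

\section{Mappings with geometric rank one}

By a \emph{null frame} for a holomorphic map $F:\BB^n\to\BB^N$ we mean
holomorphic vector fields $V_1,\dots,V_{n-1}$ near the origin with
$V_j(0)=\p/\p z_j$ and $X_F(V_j,\cdot)=0$. By (A), this notion is unaffected by
automorphisms of the target.

\begin{lemma}\label{frame}
If $n\ge3$ and $F\in\Prop_2(\BB^n,\BB^N)$ has geometric rank one, then
$F\circ\sigma$ has a null frame for some automorphism $\sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{bdry} and Proposition \ref{stokes}, the maximal rank of $X_F$ is
one. After composing with $\sigma$, we may assume that $X_F$ has rank one at the
origin, with null space $\{w=0\}$. Near the origin the null spaces are then
spanned by fields
\[
V_j=\p/\p z_j+a_j(z,\bar z)\,\p/\p w,\qquad j<n,
\]
with $a_j$ real analytic and $a_j(0)=0$. We show that the $a_j$ are holomorphic.

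By (B), $(F_u\wedge F_{uu})(z)=0$ for $u=(c,\sum c_ja_j(z,\bar z))$ and all
$c\in\CC^{n-1}$. By polarization, the same holds for
$u=(c,\sum c_ja_j(z,\bar\zeta))$ with $z,\zeta$ near $0$. Suppose that some
$a_j$ depends on $\bar\zeta$. Then, for $(z,c)$ in a non-empty open set, the
last coordinate of $u$ takes infinitely many values. Since $F_u\wedge F_{uu}$ is
polynomial in $u$ and holomorphic in $z$, it vanishes for all $u$ and $z$. By
\eqref{Y} we get $\kappa_0=0$, a contradiction.
\end{proof}

The next lemma involves no hypothesis at the boundary, so it can be iterated.

\begin{lemma}\label{split}
Let $F:\BB^n\to\BB^N$ be holomorphic, with $F(0)=0$, $X_F\not\equiv0$ and a null
frame $(V_j)$. Then $V_jQ_F=0$, and after a unitary change of the target
coordinates
\begin{equation}\label{Q}
F=(z',wh),\qquad Q_F=1+|w|^2Q_h ,
\end{equation}
where $h:\BB^n\to\BB^{N-n+1}$ is holomorphic and has the same null frame.
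\end{lemma}

\begin{proof}
As $V_j$ is holomorphic, the equation $X_F(V_j,\cdot)=0$ says that the function
$V_j\log Q_F$ is holomorphic. So its polarization $V_j\log Q_F(z,\bar\zeta)$
does not depend on $\zeta$. It vanishes at $\zeta=0$, because $Q_F(z,0)=1$. Thus
$V_jQ_F(z,\bar\zeta)=0$. Setting $z=0$ and conjugating, we obtain
\[
\la F(\zeta),F_{z_j}(0)\ra=\zeta_j,\qquad j<n .
\]
Differentiation at $\zeta=0$ shows that the vectors $F_{z_j}(0)$, $j<n$, are
orthonormal. Taking them as the first coordinate vectors of $\CC^N$, we have
$F=(z',g)$.

The inequality $|F(z)|\le|z|$ now reads $|g|\le|w|$. Hence $g=wh$ with $h$
holomorphic and $|h|\le1$, and the formula for $Q_F$ follows. Since
$Q_F\not\equiv1$, the maximum principle gives $|h|<1$. Finally, where $w\ne0$
the function
\[
V_j\log Q_h=V_j\log(Q_F-1)-(V_jw)/w=-(V_jw)/w
\]
is holomorphic. So $X_h(V_j,\cdot)=0$ there, and by continuity also where
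$w=0$. (In particular $h$ is not constant, so $N\ge n$.)
\end{proof}

Let $F=h_0$ have a null frame, with $X_F\not\equiv0$. Apply Lemma \ref{split}
repeatedly, each time first moving the image of the origin to the origin. This
gives maps $h_j:\BB^n\to\BB^{N-j(n-1)}$ with the same null frame, and target
automorphisms $\tau_j$, such that
\begin{equation}\label{chain}
h_{j-1}=\tau_j\circ(z',wh_j),\qquad j=1,\dots,k .
\end{equation}
The target dimension drops at each step, so the process stops at some $k\ge1$
with $X_{h_k}\equiv0$. By (C), $h_k$ is linear, and
\begin{equation}\label{dim}
N\ge n+k(n-1).
\end{equation}
Reading \eqref{chain} backwards, we see that each $h_j$ is a rational proper map
of degree at most $k-j+1$.

\begin{lemma}\label{last}
There are an automorphism $\sigma$ of $\BB^n$ and a number $s>0$ such that
$\sigma^*X_{h_{k-1}}=i\p\bar\p\log(1+s|w|^2)$.
\end{lemma}

\begin{proof}
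Since $h_k=\tau\circ(z,0)$, we have $Q_{h_k}=C|1-\la z,b\ra|^{-2}$ for some
$C>0$ and $b\in\BB^n$. By \eqref{Q}, $X_{h_{k-1}}=i\p\bar\p\log E(1,z)$, where
\[
E(z_0,z)=|z_0-\la z,b\ra|^2+C|w|^2 .
\]
As $|b|<1$, the form $J=|z_0|^2-|z|^2$ is negative definite on the
$(n-1)$-dimensional null space of $E$. The $J$-orthogonal complement of this
null space is a plane on which $J$ has signature $(1,1)$ and $E$ is positive
definite. Diagonalize both forms on that plane. This gives a linear map of
$\CC^{n+1}$ that preserves $J$ and turns $E$ into a positive multiple of
$|z_0|^2+s|w|^2$ with $s>0$. Let $\sigma$ be the automorphism it induces.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{gap}]
By Lemma \ref{count}, $\kappa_0\le1$. If $\kappa_0=0$, then $F$ is linear, that
is, equivalent to $F_0$. If $\kappa_0=1$, Lemma \ref{frame} lets us form the
chain \eqref{chain}, and \eqref{dim} forces $k=1$. By Lemma \ref{last} we may
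then assume that $F(0)=0$ and
\[
X_F=i\p\bar\p\log(1+s|w|^2).
\]
By (B), $s=1-|F_w(0)|^2\le1$, so $s=\sin^2\theta$ with $0<\theta\le\pi/2$. Since
$Q_{F_\theta}=1+(\sin^2\theta)|w|^2$, fact (C) shows that $F$ and $F_\theta$
differ by a unitary map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Suppose that $\kappa_0=1$. Use Lemma \ref{frame} and form the chain
\eqref{chain}. Then $F$ is rational, and $\deg F\le k+1\le(N-1)/(n-1)$ by
\eqref{dim}.

The maps $F$ and $h_{k-1}$ have a common null frame. Compose both with the
automorphism of Lemma \ref{last}. The null spaces of $X_{h_{k-1}}$ become the
hyperplanes $dw=0$. Hence $X_F(\p/\p z_j,\cdot)=0$ for $j<n$ on an open set, and
so on all of $\BB^n$ by real analyticity.

Now arrange that $F(0)=0$, and apply Lemma \ref{split} with $V_j=\p/\p z_j$. We
find that $F=(z',wh)$ and that $Q_F$ does not depend on $z'$. The map $h$ is
rational and proper, being the term $h_1$ of the chain for this new frame. For
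$j,l<n$, apply $\p_{z_j}\p_{z_l}\p_{\bar z_j}\p_{\bar z_l}$ to
\[
|F|^2=1-(1-|z'|^2-|w|^2)\,Q_F .
\]
The result is $|F_{z_jz_l}|^2=0$. So $F$ and $h$ are affine in $z'$.

Conversely, let $F=(z',wh)$ be as in the theorem. On each hyperplane
$w=\mathrm{const}$, the function $1-|F|^2$ is a real polynomial of degree at
most two that vanishes on the sphere. It is therefore a constant multiple of
$1-|z|^2$ there. So $Q_F$ depends only on $w$, and $\kappa_0\le1$. Since
$F(0)=0$ and $Q_F=1+|w|^2Q_h\not\equiv1$, we have $X_F\not\equiv0$ by (C). Hence
$\kappa_0\ne0$ by Proposition \ref{stokes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
By Lewy's extension theorem (see [BER99]), $F$ extends holomorphically to the
inner side of $M$, and the extension is $C^2$ up to $M$. Fix $p\in M$. The
maximum principle on the slices $\la z,p\ra=\mathrm{const}$ gives $|F|<1$ at the
points of $\BB^n$ near $p$. The proofs of Lemmas \ref{bdry} and \ref{count} are
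local, so in either case the forms $Y$ have rank at most one near $p$.

Let $S$ be a complex hyperplane that meets $\BB^n$ in a small ball close to $p$.
After rescaling, $F|_S\in\Prop_2(\BB^{n-1},\BB^N)$, and by \eqref{Y} this map
has geometric rank at most one. As $n-1\ge3$, it is linear or is covered by
Theorem \ref{one}. In both cases it is rational.

Every complex line that meets $\BB^n$ in a small disc close to $p$ lies in such
an $S$. Choose linear coordinates whose $n$ axes are nearly parallel to
$p^\perp$. On a small polydisc near $p$, the holomorphic map $F$ is then
rational in each variable separately. By the classical theorem of Weierstrass
and Hurwitz [BM48, Ch.~IX], such a map is rational. Finally, a non-constant
rational map that sends an open piece of $\p\BB^n$ into $\p\BB^N$ is holomorphic
near the closed ball and proper ([Fo89], [CS90]). The bound on the rank of $Y$
extends to the whole sphere by real analyticity.
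\end{proof}

\noindent{\bf Remark.}
The slicing argument needs $n\ge4$, which is the whole range of Theorem
\ref{gap}. For $n=3$, Theorem \ref{one} also holds for $C^3$ CR maps of
geometric rank one defined only on a piece of the sphere. To pass from the piece
to the ball in that one case we have no new argument: as in [HJX06], one first
applies the rationality theorem of [HJX05].

\bigskip
\centerline{\bf References}
\medskip
{\small\parindent=0pt\parskip=3pt

[A77] H. Alexander, Proper holomorphic mappings in $\CC^n$, Indiana Univ. Math.
J. 26, 137--146 (1977).

[BER99] M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Real Submanifolds in
Complex Space and Their Mappings, Princeton Univ. Press, 1999.

[BM48] S. Bochner and W. T. Martin, Several Complex Variables, Princeton Univ.
Press, 1948.

[Ca53] E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58,
1--23 (1953).

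[CM90] H.-D. Cao and N. Mok, Holomorphic immersions between compact hyperbolic
space forms, Invent. Math. 100, 49--61 (1990).

[CS90] J. Cima and T. J. Suffridge, Boundary behavior of rational proper maps,
Duke Math. J. 60, 135--138 (1990).

[DA88] J. P. D'Angelo, Proper holomorphic maps between balls of different
dimensions, Michigan Math. J. 35, 83--90 (1988).

[Fa86] J. Faran, The linearity of proper holomorphic maps between balls in the
low codimension case, J. Differential Geom. 24, 15--17 (1986).

[Fo89] F. Forstneri\v c, Extending proper holomorphic mappings of positive
codimension, Invent. Math. 95, 31--62 (1989).

[GN24] Y. Gao and S.-C. Ng, A hyperplane restriction theorem for holomorphic
mappings and its application for the gap conjecture, Math. Ann. 388 (2024).

[Ha05] H. Hamada, Rational proper holomorphic maps from $\BB^n$ into
$\BB^{2n}$, Math. Ann. 331, 693--711 (2005).

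[Hu99] X. Huang, On a linearity problem for proper holomorphic maps between
balls in complex spaces of different dimensions, J. Differential Geom. 51,
13--33 (1999).

[Hu03] X. Huang, On a semi-rigidity property for holomorphic maps, Asian J.
Math. 7, 463--492 (2003).

[HJ01] X. Huang and S. Ji, Mapping $\BB^n$ into $\BB^{2n-1}$, Invent. Math. 145,
219--250 (2001).

[HJX05] X. Huang, S. Ji and D. Xu, Several results for holomorphic mappings from
$\BB^n$ into $\BB^N$, Contemp. Math. 368, 267--293 (2005).

[HJX06] X. Huang, S. Ji and D. Xu, A new gap phenomenon for proper holomorphic
mappings from $\BB^n$ into $\BB^N$, Math. Res. Lett. 13, 515--529 (2006);
see also arXiv:math/0605068.

[LS19] B. Lamel and D. N. Son, The CR Ahlfors derivative and a new invariant for
spherically equivalent CR maps, arXiv:1907.00834 (2019).

[RS91] S. Richter and C. Sundberg, A formula for the local Dirichlet integral,
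Michigan Math. J. 38, 355--379 (1991).

[W79] S. Webster, On mapping an $n$-ball into an $(n+1)$-ball in complex space,
Pacific J. Math. 81, 267--272 (1979).

[YZ12] Y. Yuan and Y. Zhang, Rigidity for local holomorphic isometric embeddings
from $\BB^n$ into $\BB^{N_1}\times\cdots\times\BB^{N_m}$ up to conformal
factors, J. Differential Geom. 90, 329--349 (2012).

}
\end{document}
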